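# Motives of punctual Hilbert schemes in all dimensions: exact degree and failure of polynomiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graffeo, Monavari, Moschetti and Ricolfi proved that the series of motives of the punctual Hilbert schemes of $d$ points, summed over all dimensions, is rational, with a numerator $\mathsf P_d(t)$ of degree at most $d-2$. They conjectured that the degree is exactly $d-2$ for $d>3$, checked this for $d\le 26$, and asked when the coefficients are polynomials in the Lefschetz class. We prove the conjecture for all $d\ge 27$. We also show that polynomiality fails for every sufficiently large $d$: the Hodge types of level one cusp forms of every weight eventually occur.

## 1. Introduction

We work over $\mathbb C$ and put $\mathbb L=[\mathbb A^1]\in K_0(\mathrm{Var}_{\mathbb C})$. We write $E(X;u,v)$ for the compactly supported Hodge–Deligne polynomial.

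### Previous results

The main theorem of [1] states that

$$\sum_{n\ge0}[\mathrm{Hilb}^d(\mathbb A^{n+1})_0]\,t^n=\frac{\mathsf P_d(t)}{(1-t)(1-\mathbb Lt)\cdots(1-\mathbb L^{d-1}t)},$$

where $\mathsf P_d\in K_0(\mathrm{Var}_{\mathbb C})[t]$ has degree at most $d-2$ for $d>3$. It leaves open two problems about $\mathsf P_d$.

*The degree.* Conjecture 1.1 of [1] says that $\deg\mathsf P_d=d-2$ for all $d>3$. It is verified there by computer for $d\le26$. The Euler characteristic specialisation of $\mathsf P_d$ has since been computed for $d\le30$ [2].

*The coefficients.* Questions 1.2 and 1.3 of [1] ask when $[\mathrm{Hilb}^d(\mathbb A^n)_0]\in\mathbb Z[\mathbb L]$, and when $\mathsf P_d\in\mathbb Z[\mathbb L,t]$. Polynomiality holds for $n\le2$ [4] and for $d\le8$ [1]. The stable motive as $n\to\infty$ is a power series in $\mathbb L$ [1, 3]. Irrational components of Hilbert schemes of points exist [5], but this does not decide the question, since contributions of different strata can cancel. I know of no earlier case in which polynomiality was shown to fail.

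### New results

**Theorem A.** *For every $d\ge27$, the polynomial $\mathsf P_d$ has degree exactly $d-2$. More precisely, put*

$$e_0=\left\lfloor \frac{d-1}3\right\rfloor,\qquad \varphi_0=e_0\binom{d-e_0}2-\binom{e_0+1}2 .$$

*Up to an integer combination of varieties of smaller dimension, the coefficient of $t^{d-2}$ is*

$$(-1)^{e_0}\,\mathbb L^{\varphi_0}\quad\text{if }3\nmid d,\qquad\qquad (-1)^{e_0+1}\,\mathbb L^{\varphi_0-d/3}\quad\text{if }3\mid d .$$

Together with the verification for $d\le26$ in [1], this proves the degree conjecture.

**Theorem B.** *Let $w$ be the weight of a nonzero cusp form for $\mathrm{SL}_2(\mathbb Z)$, so $w=12$ or $w\ge16$ is even. There is an integer $d_0(w)$ with the following property. For every $d\ge d_0(w)$, and for all $n$ with at most $d-1$ exceptions, $E(\mathrm{Hilb}^d(\mathbb A^n)_0;u,v)$ contains a monomial $u^pv^q$ with $p-q=w-1$.*

*In particular, $\mathsf P_d\in\mathbb Z[\mathbb L,t]$ for only finitely many $d$.*

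**Corollary C.** *For every sufficiently large $n$ there is $d\le d_0(12)$ such that $[\mathrm{Hilb}^d(\mathbb A^n)]\notin\mathbb Z[\mathbb L]$, and such that the number of ideals of codimension $d$ in $\mathbb F_q[x_1,\dots,x_n]$ is not a polynomial in $q$.*

We do not give a numerical value for $d_0(w)$.

### Methods

Theorem A rests on the principle that algebras with cube-zero radical dominate. This goes back to Higman and Sims for $p$-groups. For commutative rings see Poonen [6] and the recent asymptotic counts of Li and Qiao [7]. We need an explicit estimate that holds from $d=27$ on and survives a cancellation when $3\mid d$, and we prove it directly.

For Theorem B we study the linear span of all the classes at once, as Belkale and Brosnan [8] did for graph hypersurfaces. We show that this span contains the class of the space of triples of ternary forms of degrees $(3,r,r)$ without a common zero. The new ingredient combines two facts:

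- In very many variables, the colength and the number of generators of an ideal can force its shape.
- The classes of the resulting strata obey exact formulas in the number of variables, so we can return to three variables.

The cusp forms then come from the universal plane cubic, through an inclusion–exclusion argument in the style of Vakil and Wood [9].

## 2. Preliminaries

Let $R=\mathbb C[[x_1,\dots,x_k]]$, with maximal ideal $\mathfrak m$. We write $\mathfrak m_k$ when $k$ needs to be specified. Let $R_i$ be the space of forms of degree $i$, of dimension $p_i(k)=\binom{k+i-1}{i}$. We write $\mu(I)$ for the minimal number of generators of an ideal, and $\binom ab_{\mathbb L}=[\mathrm{Gr}(b,a)]$. For fixed $b$ and all $a\ge0$, this class is a fixed polynomial of degree $b$ in $\mathbb L^a$ over $\mathbb Q(\mathbb L)$.

Let $Y_{k,e}$ be the variety of ideals $I\subset\mathfrak m^2$ with $\dim\mathfrak m^2/I=e$. We use two formulas from [1, Theorem 3.4 and the proof of Theorem 5.3]. For $d\ge2$, with sums over $k\ge1$ and $e\ge0$,

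$$[\mathrm{Hilb}^d(\mathbb A^n)_0]=\sum_{k+e=d-1}\binom nk_{\mathbb L}\mathbb L^{(n-k)e}\,[Y_{k,e}],\tag{1}$$

$$\mathsf P_d(t)=\sum_{k+e=d-1}[Y_{k,e}]\,t^{k-1}\prod_{i=0}^{e-1}(1-\mathbb L^it).\tag{2}$$

All parameter sets below are constructible. When we compute a class fibre by fibre, either the fibres are built by linear algebra from constructible families of vector spaces, or the map is $\mathrm{GL}_k$-equivariant onto a Grassmannian. In both cases the map is trivial over the pieces of a finite stratification.

Put $\beta(h)=h(h+15)/12$.

**Lemma 2.1.** *Let $i\ge2$, let $V\subset R_i$ have codimension $h$, and let $R_1V\subset R_{i+1}$ have codimension $h'$.*

*(a) If $c\ge1$ and $h\le p_i(c)$, then $h'\le\frac{c+i}{i+1}h$.*

*(b) In all cases $h'\le\beta(h)$.*

*Proof.* By Macaulay's theorem [10, §4.2], $h'$ is largest when $V$ is a lexicographic segment. We assume this.

(a) The monomials outside $V$, and hence those outside $R_1V$, involve at most the last $c$ variables. For each $x^\alpha\notin R_1V$, give weight $\alpha_j$ to its divisor $x^\alpha/x_j$, which lies outside $V$. The total weight is $(i+1)h'$. Each monomial outside $V$ receives at most $i+c$.

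(b) We may assume $h\ge1$. For $i\ge3$, take $c$ minimal with $\binom{c+1}2\ge h$. Then $h\ge\binom c2+1\ge3c-6$, and (a) gives $h'\le\frac{c+3}4h\le\beta(h)$.

For $i=2$, write $h=\binom c2+s$ with $0\le s<c$. Macaulay's bound is $h'\le\binom{c+1}3+\binom{s+1}2$. The difference between $\beta(h)$ and this bound is concave in $s\in[0,c]$. At $s=0$ it equals $\binom c2(c^2-9c+22)/24\ge0$. At $s=c$ it is the same expression with $c+1$ in place of $c$. ∎

Let $(S,\mathfrak n)$ be a quotient of $R$, and let $I\subset S$ have finite colength. Let $h_i$ and $h'_i$ be the Hilbert–Samuel functions of $S/I$ and $S/\mathfrak nI$. Passing to initial forms shows that the bounds of Lemma 2.1 hold for the pair $(h_i,h'_{i+1})$. Since $\beta$ is superadditive,

$$I\subset\mathfrak n^r,\ r\ge2\quad\Longrightarrow\quad\dim\mathfrak n^{r+1}/\mathfrak nI\le\beta(\dim\mathfrak n^r/I).\tag{3}$$

## 3. The degree of $\mathsf P_d$

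In this section $m=d-1\ge26$, $k=m-e$ and $T=\binom{k+1}2$. By (2), the coefficient of $t^{d-2}$ in $\mathsf P_d$ is

$$\sum_{e=0}^{m-1}(-1)^e\,\mathbb L^{\binom e2}[Y_{k,e}].\tag{4}$$

Write $Y_{k,e}=\mathrm{Gr}(e,T)\sqcup Y'_{k,e}$, where the Grassmannian parametrises the ideals containing $\mathfrak m^3$.

### 3.1. The Grassmannian terms

The polynomial $G_e=\mathbb L^{\binom e2}\binom Te_{\mathbb L}$ is either zero or monic of degree $\varphi(e)=eT-\binom{e+1}2$. We have

$$\varphi(e+1)-\varphi(e)=\tfrac12(m-e+1)(m-2-3e).\tag{5}$$

So the maximum of $\varphi$ on the integers $0\le e<m$ is $\varphi(e_0)=\varphi_0$. If $3\nmid d$, it is attained only at $e_0$.

If $3\mid d$, it is attained at $e_0$ and at $e_0+1=d/3$. By (5), all other values are smaller than $\varphi_0-d/3$. Expand

$$G_e=\mathbb L^{\varphi(e)}\prod_{i=1}^e\frac{1-\mathbb L^{-(T-e+i)}}{1-\mathbb L^{-i}}$$

in powers of $\mathbb L^{-1}$. For both maximising values of $e$ we have $T-e+1>d/3$. Hence $G_{e_0}-G_{e_0+1}$ has leading term $-\mathbb L^{\varphi_0-d/3}$.

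In both cases $\sum(-1)^eG_e$ has the leading term stated in Theorem A. A variety of dimension $j$ has $E$-polynomial of total degree $2j$. So Theorem A follows from the next proposition.

**Proposition 3.1.** *If $k+e=m\ge26$, then $\dim Y'_{k,e}+\binom e2<\Lambda$, where $\Lambda=\varphi_0-\frac{m+1}3$.*

### 3.2. Two dimension bounds

Let $D=\mathbb C[y_1,\dots,y_k]$, with $R$ acting by differentiation. Taking annihilators identifies $Y_{k,e}$ with the set of $e$-dimensional submodules $M\subset D/D_{\le1}$. The locus $Y'_{k,e}$ is given by $\mathfrak mM\ne0$.

For $M=I^\perp$, put $M^+=\{z:\mathfrak mz\subset M\}=(\mathfrak mI)^\perp$. Then $M^+\supset D_2$, and (3) gives

$$\dim M^+/D_2\le\beta(\dim M).$$

Put $B(e)=\sum_{j<e}\beta(j)=e(e-1)(e+22)/36$.

*First bound.* Every $M$ has a complete flag of submodules $M_j$, and $M_{j+1}/M_j$ is a line in $M_j^+/M_j$. Hence $\dim Y_{k,e}\le\sum_{j<e}(T+\beta(j)-j-1)$. That is,

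$$\dim Y_{k,e}+\binom e2\le g(e):=e(T-1)+B(e).\tag{6}$$

*Second bound.* Suppose $e<k$. Consider the modules with $\dim\mathfrak mM=\ell$, where $1\le\ell\le e-1$. Choose generators $f_1,\dots,f_{e-\ell}$ of $M$.

Each $f_a$ is killed by a subspace of $R_1$ of codimension $\ell$. So its part of degree $\ge3$ is a polynomial in an $\ell$-dimensional space $V_a\subset D_1$. Therefore every element of $\mathfrak mf_a$ has quadratic part in $\mathrm{Sym}^2V_a$.

Choose a basis $z_1,\dots,z_\ell$ of $\mathfrak mM$ among the elements $x^\alpha f_a$ with $|\alpha|\ge1$. Choose it adapted to the filtration $\mathfrak m^iM$, beginning with the smallest term. Then $M_j=\langle z_1,\dots,z_j\rangle$ is a submodule and $z_{j+1}\in M_j^+$. Up to finitely many discrete choices, $M$ is determined by the following data.

- The spaces $V_a$ that are used. There are at most $\min(\ell,e-\ell)\le e/2$ of them, each depending on $\ell(k-\ell)$ parameters.
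- The vectors $z_{j+1}$ up to scalars, each depending on at most $\binom{\ell+1}2+\beta(j)-1$ parameters.
- The subspace $M/M_\ell\subset M_\ell^+/M_\ell$, depending on at most $(e-\ell)(T+\beta(\ell)-e)$ parameters.

The sum of these numbers and $\binom e2$ is at most $\varphi(e)+\ell\,\psi(\ell)$, where

$$\psi(\ell)=\frac{e(k-\ell)}2+\binom{\ell+1}2-T+e-1+\frac{(\ell-1)(\ell+22)}{36}+\frac{(e-\ell)(\ell+15)}{12}.$$

Put

$$\Psi(e)=\frac{ek}2-T+\frac{e^2+58e}{36}.$$

The function $\psi$ is convex, with $\psi(1)=\Psi(e)-(e^2-8e+48)/36$ and $\psi(e-1)=\Psi(e)-1$. Hence $\psi\le\Psi(e)$ on $[1,e-1]$, and

$$\dim Y'_{k,e}+\binom e2\le\varphi(e)+\max\{\Psi(e),\,e\Psi(e)\}\qquad(e<k).\tag{7}$$

### 3.3. Proof of Proposition 3.1

According as $m\equiv0,1,2 \pmod 3$, the number $54\varphi_0-4m^3-3m^2$ equals $-9m$, $-9m+2$ or $-15m-14$. Thus

$$54\Lambda\ge4m^3+3m^2-33m-32.$$

Regard $g$ as a cubic polynomial in $e$, and put

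$$\Gamma=g(m/2)=\frac{19m^3+78m^2-232m}{288}.$$

Then $864(\Lambda-\Gamma)\ge7m^3-186m^2+168m-512$. The right side is $1152$ at $m=26$, and it is clearly positive for $m\ge27$. So $\Gamma<\Lambda$.

*Case 1: $e\ge m/2$.* The derivative $g'$ is a convex quadratic. At $e=k=m/2$ it equals $(-15k^2+42k-58)/36<0$. So the maximum of $g$ on $[m/2,m]$ is attained at an endpoint. Since

$$288(\Gamma-g(m))=11m^3-90m^2+232m>0,$$

we have $g(e)\le\Gamma<\Lambda$. Now apply (6).

*Case 2: $e\le3m/7$.* The function $\Psi(e)=-\frac12(m-e)(m-2e+1)+\frac{e^2+58e}{36}$ increases on $[0,m/2]$. Hence

$$\Psi(e)\le\Psi(3m/7)=-\frac{m^2}{28}+\frac{17m}{42}<-\frac{m+1}3 .$$

Now apply (7) and $\varphi(e)\le\varphi_0$.

*Case 3: $3m/7<e\le(m-1)/2$.* Here $e\ge m/3+2$, so (5) gives $\varphi(e)\le\varphi_0-\frac52(k+2)<\Lambda$. By (7), this suffices if $\Psi(e)\le0$. Otherwise we use

$$\varphi(e)+e\Psi(e)=e\left(\frac{ek}2+\frac{e^2+40e-18}{36}\right)\le\frac{(m-1)(19m^2+80m-72)}{288}\le\Gamma<\Lambda .$$

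This proves Proposition 3.1 and Theorem A. ∎

## 4. The span of the Hilbert scheme classes

Let $\mathcal K=K_0(\mathrm{Var}_{\mathbb C})\otimes_{\mathbb Z[\mathbb L]}\mathbb Q(\mathbb L)$. Let $\mathcal H\subset\mathcal K$ be the $\mathbb Q(\mathbb L)$-span of all the classes $[\mathrm{Hilb}^d(\mathbb A^n)_0]$. The relations (1) are unitriangular, so $\mathcal H$ is also the span of the classes $[Y_{k,e}]$.

Call a function $\phi:\mathbb Z_{\ge1}\to\mathcal K$ *exponential* if, for **all** $k\ge1$, it is given by one finite sum

$$\phi(k)=\sum_p c_p\,\mathbb L^{p(k)},\qquad c_p\in\mathcal K,$$

where the $p$ are integer-valued polynomials. We normalise the $p$ to be distinct, with $p(0)=0$.

**Lemma 4.1.** *Let $\phi$ be exponential.*

*(a) If $\lambda:\mathcal K\to\mathbb Q(\mathbb L)$ is linear and some $\lambda(c_p)\ne0$, then $\lambda(\phi(k))\ne0$ for all large $k$.*

*(b) If $\phi(k)\in\mathcal H$ for all large $k$, then every $c_p$ lies in $\mathcal H$. Hence $\phi(k)\in\mathcal H$ for all $k\ge1$.*

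*Proof.* Distinct exponents differ by nonconstant polynomials. So for large $k$, one term of $\sum\lambda(c_p)\mathbb L^{p(k)}$ has strictly larger degree than all the others. This proves (a). For (b), apply (a) to every $\lambda$ that vanishes on $\mathcal H$. ∎

For a finite $R$-module $A$, let $\mathrm{Quot}(A,e)$ be the variety of its quotients of length $e$. Let $\mathrm{Quot}^\sigma(A,e)$ be the locus where the socle has dimension $\sigma$. Thus $Y_{k,e}=\mathrm{Quot}(\mathfrak m^2,e)$.

Regard $\mathbb C^s$ as a module killed by $\mathfrak m$. A quotient $M$ of $A\oplus\mathbb C^s$ amounts to three data: the image $M_0$ of $A$, the subspace $U=\ker(\mathbb C^s\to M/M_0)$, and a linear map $U\to\mathrm{soc}\,M_0$. Hence

$$[\mathrm{Quot}(A\oplus\mathbb C^s,e)]=\sum_{i,\sigma}[\mathrm{Quot}^\sigma(A,e-i)]\binom si_{\mathbb L}\mathbb L^{\sigma(s-i)}.\tag{8}$$

The next statement is a motivic analogue of the rationality theorem for fixed $e$ in [2].

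**Proposition 4.2.** *For each $e$ there is a polynomial $\Phi_e\in\mathcal K[X,Y]$ such that, for all $k\ge1$ and $s\ge0$,*

$$[\mathrm{Quot}(\mathfrak m_k^2\oplus\mathbb C^s,e)]=\Phi_e\big(\mathbb L^k,\mathbb L^{p_2(k)+s}\big).$$

*Proof.* The space $W\subset R_1$ of linear forms killing a quotient $M$ has codimension $j\le e^2$. Fix $W=\langle x_{j+1},\dots,x_k\rangle$. Inspecting monomials gives

$$\mathfrak m_k^2/W\mathfrak m_k^2\cong\mathfrak m_j^2\oplus\mathbb C^{p_2(k)-p_2(j)}.$$

Apply the description preceding (8) with $A=\mathfrak m_j^2$. A linear form kills $M$ exactly when it kills $M_0$.

Let $c(j,e,\sigma)$ be the class of the part of $\mathrm{Quot}^\sigma(\mathfrak m_j^2,e)$ killed by no nonzero linear form in $x_1,\dots,x_j$. With $s_j=p_2(k)-p_2(j)+s$, the class we want is

$$\sum_{j\le e^2}\ \sum_{i,\sigma}c(j,e-i,\sigma)\binom kj_{\mathbb L}\binom{s_j}i_{\mathbb L}\mathbb L^{\sigma(s_j-i)}.$$

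The terms with $j>k$ vanish. This expression has the required form. ∎

**Proposition 4.3.** *For all $k,e,\mu$, the class of $Y_{k,e}(\mu)=\{I\in Y_{k,e}:\mu(I)=\mu\}$ lies in $\mathcal H$.*

*Proof.* Take $s=0$ in Proposition 4.2. Distinct monomials $X^aY^b$ give distinct exponents $ak+bp_2(k)$. By Lemma 4.1(b), all coefficients of $\Phi_e$ lie in $\mathcal H$. So $[\mathrm{Quot}(\mathfrak m^2\oplus\mathbb C^s,e)]\in\mathcal H$ for every $s$.

We claim that $[\mathrm{Quot}^\sigma(\mathfrak m^2,e)]\in\mathcal H$. By (8) and induction on $e$, the sum $\sum_\sigma[\mathrm{Quot}^\sigma(\mathfrak m^2,e)]\,\mathbb L^{\sigma s}$ lies in $\mathcal H$ for every $s$. Inverting a Vandermonde matrix proves the claim.

Now count pairs $(I,J)$ with $I\in Y_{k,e}$, $\mathfrak mI\subset J\subset I$ and $\dim I/J=i$ in two ways:

$$\sum_\mu[Y_{k,e}(\mu)]\binom\mu i_{\mathbb L}=\sum_\sigma[\mathrm{Quot}^\sigma(\mathfrak m^2,e+i)]\binom\sigma i_{\mathbb L}\in\mathcal H .$$

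As $i$ varies, this is a finite unitriangular system for the classes $[Y_{k,e}(\mu)]$. ∎

## 5. Complete intersections lie in the span

Let $U_r$ be the variety of triples of ternary forms of degrees $(3,r,r)$ with no common zero in $\mathbb P^2$.

**Theorem 5.1.** *For every $r\ge4$, the class $[U_r]$ lies in $\mathcal H$.*

Throughout this section $S=R/(f)$, where either $f=0$ or $f$ has order exactly $3$. Let $\mathfrak n$ be the maximal ideal of $S$. For $r\ge3$, put $\gamma=\dim\mathfrak n^r/\mathfrak n^{r+1}$. In the two cases, $\gamma$ equals $p_r(k)$ and $p_r(k)-p_{r-3}(k)$ respectively.

Let $\mathcal F$ be either $\{0\}$ or the set $\mathcal F_N$ of polynomials of order exactly $3$ and degree less than $N$, where $N\ge4$ is fixed. For $a,b\ge0$, define

$$Q_k^{\mathcal F}(r,a,b)=\{(f,I):\ f\in\mathcal F,\ I\subset\mathfrak n^r\text{ an ideal of }S,\ \dim\mathfrak n^r/I=a,\ \dim\mathfrak n^{r+1}/\mathfrak nI=b\}.$$

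Its points satisfy

$$\dim S/I=\dim S/\mathfrak n^r+a,\qquad \mu(I)=\gamma-a+b.\tag{9}$$

### 5.1. Rigidity in many variables

**Lemma 5.2.** *Fix $r\ge3$ and $a,b\ge0$. For all large $k$, independently of $f$, every ideal $I\subset S$ satisfying (9) is contained in $\mathfrak n^r$.*

*Proof.* The associated graded ring of $S$ is $G=\mathbb C[x_1,\dots,x_k]/(f_3)$, where $f_3$ is the cubic part of $f$. Let $V_i\subset G_i$ be the space of initial forms of $I$, and let $h_i$ be its codimension. Put $\delta=\sum_{i<r}\dim V_i$, and suppose that $\delta\ge1$. By (9),

$$\sum_{i\ge r}h_i=\delta+a,\qquad\dim S/\mathfrak nI=\dim S/\mathfrak n^{r+1}+b.$$

Fix a monomial order. The standard monomials for the ideal $(f_3)$ form a basis of $G$. At least $k-3$ of the variables carry standard monomials to standard monomials. Multiply the standard leading monomials of $V_i$ by these variables. Each product is a leading monomial of $G_1V_i$, and it arises at most $i+1$ times. Hence

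$$\dim G_1V_i\ge\frac{k-3}r\dim V_i\qquad(i<r).$$

For $i\ge r$ we have $h_i\le\delta+a\le\dim R/\mathfrak m^r+a$. Let $c$ be minimal with $p_r(c)\ge\dim R/\mathfrak m^r+a$. Since $\dim R/\mathfrak m^r=O(k^{r-1})$, we have $c=O(k^{(r-1)/r})=o(k)$. By Lemma 2.1(a), for $i\ge r$ the space $G_1V_i$ has codimension at most $ch_i$ in $G_{i+1}$.

The initial ideal of $\mathfrak nI$ contains every $G_1V_i$. Summing over degrees gives

$$b\le-\frac{k-3}r\,\delta+c(\delta+a)\le\delta\left(c(1+a)-\frac{k-3}r\right).$$

For large $k$ the right side is negative, a contradiction. ∎

### 5.2. An exact formula in the number of variables

**Lemma 5.3.** *The function $k\mapsto[Q_k^{\mathcal F}(r,a,b)]$ is exponential.*

*Proof.* Fix $\sigma\ge1$. For a linear map $F:\mathfrak n^{r+1}\to\mathbb C^\sigma$, define the ideal

$$I_F=\{z\in\mathfrak n^r:F(\mathfrak nz)=0\}.$$

Let $A_k(\sigma,a)$ be the set of pairs $(f,F)$ with $f\in\mathcal F$ and $\dim\mathfrak n^r/I_F=a$. Such an $F$ kills $\mathfrak n^{r+a+1}$, so this set is of finite type.

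*Step 1: $[A_k(\sigma,a)]$ is exponential.* View $F$ as a map on $\mathfrak m^{r+1}$ that kills $f\mathfrak m^{r-2}$. The codimension of $I_F$ is the same whether it is computed in $R$ or in $S$.

The space $W=\{x\in R_1:F(x\mathfrak m^r)=0\}$ is the kernel of a linear map

$$R_1\to\mathrm{Hom}_{\mathbb C}(\mathfrak m^r/I_F,\mathbb C^\sigma).$$

So it has codimension $j\le\sigma a$. Since $(W)\cap\mathfrak m^{r+1}=W\mathfrak m^r$, the map $F$ descends to the $j$-variable ring $R/(W)$. Thus, for fixed $W$ and before $f$ is chosen, $F$ ranges over a constructible set that does not depend on $k$. The choice of $W$ contributes $\binom kj_{\mathbb L}$. This settles the case $\mathcal F=\{0\}$.

Now let $\mathcal F=\mathcal F_N$. The condition $F(f\mathfrak m^{r-2})=0$ is linear in $f$ and involves only the image of $f$ in $R/(W)$. For $s=3,4$, let $\rho_s$ be its rank on $R_s\oplus\dots\oplus R_{N-1}$, and let $\nu_s(k)$ be the dimension of that space. The ranks $\rho_s$ depend only on the descended map. The admissible $f$ have class

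$$\mathbb L^{\nu_3(k)-\rho_3}-\mathbb L^{\nu_4(k)-\rho_4}.$$

Stratifying by $(j,\rho_3,\rho_4)$ gives an exponential formula. It is valid for every $k\ge1$, because $\binom kj_{\mathbb L}=0$ for $j>k$.

*Step 2: Möbius inversion.* Consider tuples $(f,F,I,I')$ with

$$\mathfrak nI\subset I'\subset I\subset I_F,\qquad\dim\mathfrak n^r/I'=a.$$

Give such a tuple the weight $(-1)^i\mathbb L^{\binom i2}$, where $i=\dim I/I'$.

For fixed $(f,F,I')$, the space $I/I'$ is an arbitrary subspace of $\mathrm{soc}(I_F/I')$. We have $\sum_i(-1)^i\mathbb L^{\binom i2}\binom si_{\mathbb L}=0$ for $s>0$. So only $I'=I_F$ contributes.

For fixed $(f,I)$, the map $F$ is an arbitrary linear map on $\mathfrak n^{r+1}/\mathfrak nI$, and $I'$ is given by an arbitrary subspace of codimension $i$ in $I/\mathfrak nI$. Comparing the two counts gives

$$[A_k(\sigma,a)]=\sum_{i=0}^a\sum_b(-1)^i\,\mathbb L^{\binom i2+\sigma b}\binom{\gamma-a+i+b}{i}_{\mathbb L}[Q_k^{\mathcal F}(r,a-i,b)].$$

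By (3), only $0\le b\le\beta(a)$ occurs, a range independent of $k$. Each Gaussian coefficient may be replaced by its polynomial expression in $\mathbb L^\gamma$, since the accompanying set is empty when the upper index is negative.

By induction on $a$, the terms with $i>0$ are exponential. Hence $\sum_b\mathbb L^{\sigma b}[Q_k^{\mathcal F}(r,a,b)]$ is exponential for every $\sigma\ge1$. Inverting a Vandermonde matrix finishes the proof. ∎

### 5.3. Proof of Theorem 5.1

*Step 1: prescribing the order.* For large $k$, Lemma 5.2 identifies $Q_k^{\{0\}}(r,a,b)$ with the set of all ideals in $\mathfrak m^2$ having a prescribed colength and number of generators. Its class lies in $\mathcal H$ by Proposition 4.3. By Lemmas 5.3 and 4.1(b), its class lies in $\mathcal H$ for every $k$.

Subtract the case $r=4$ from the case $r=3$. We find that, for all $k,d,\mu$, the set

$$Z_k(d,\mu)=\{J\subset R:\ J\text{ has order exactly }3,\ \dim R/J=d,\ \mu(J)=\mu\}$$

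has class in $\mathcal H$.

*Step 2: prescribing the order modulo $f$.* Fix $r\ge4$ and $a,b\ge0$, and put $N=r+a+1$. For $f$ of order $3$, put

$$d=\dim S/\mathfrak n^r+a,\qquad\mu=\gamma-a+b+1.$$

These numbers depend on $k$ but not on $f$.

If $J$ has order $3$ and $f\in J$ has order $3$, then $f\notin\mathfrak mJ$, so $\mu(J/(f))=\mu(J)-1$. Hence, for large $k$, Lemma 5.2 gives

$$Q_k^{\mathcal F_N}(r,a,b)\cong\{(f,J):\ J\in Z_k(d,\mu),\ f\in J\cap\mathcal F_N\}.$$

The same lemma, applied to any $f_0\in J$ of order $3$, shows that

$$(f_0)+\mathfrak m^{r+a}\subset J\subset(f_0)+\mathfrak m^r .$$

So $J\supset\mathfrak m^N$, and $J\cap\mathfrak m^4$ has codimension one in $J$. Thus $J\cap\mathcal F_N$ is the complement of a hyperplane in $J/\mathfrak m^N$, a space whose dimension does not depend on $J$.

Therefore $[Q_k^{\mathcal F_N}(r,a,b)]$ is a $\mathbb Z[\mathbb L]$-multiple of $[Z_k(d,\mu)]$ for large $k$, and so lies in $\mathcal H$. By Lemmas 5.3 and 4.1(b), it lies in $\mathcal H$ for every $k$.

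*Step 3: three variables.* Take $k=3$, so that $\gamma=3r$ and $\dim S/\mathfrak n^r=1+3\binom r2$. Choose

$$a=3r^2-1-3\binom r2,\qquad b=a+2-3r,\qquad N=r+a+1.$$

Both $a$ and $b$ are positive. The set $Q=Q_3^{\mathcal F_N}(r,a,b)$ consists of the pairs $(f,I)$ with $I\subset\mathfrak n^r$, $\dim S/I=3r^2$ and $\mu(I)=2$.

We use the following standard fact [11, Corollary 12.4]. If $f,g_1,g_2$ have orders at least $3,r,r$, then $\dim R/(f,g_1,g_2)\ge3r^2$. Equality holds exactly when their components of degrees $3,r,r$ have no common zero in $\mathbb P^2$.

Let $\widetilde U$ be the set of such triples, of degree less than $N$, for which equality holds. It is the product of $U_r$ and an affine space. Since $S$ has Krull dimension $2$, the ideal $(g_1,g_2)S$ needs two generators. So we have a map

$$\widetilde U\to Q,\qquad(f,g_1,g_2)\mapsto\big(f,(g_1,g_2)S\big).$$

Let $J\subset R$ be the preimage of $I$. The space $V=(J\cap\mathfrak m^r)/\mathfrak m^N$ has constant dimension $\dim\mathfrak m^r/\mathfrak m^N-a$, and it surjects onto the plane $I/\mathfrak nI$. By Nakayama's lemma, the fibre over $(f,I)$ consists of the pairs in $V$ that map to a basis of that plane. Hence

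$$[\widetilde U]=[Q]\,[\mathrm{GL}_2]\,\mathbb L^{2\dim V-4},$$

and $[U_r]\in\mathcal H$. ∎

## 6. Cusp forms

Let $s_w$ be the dimension of the space of weight $w$ cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Fix $w$ with $s_w>0$. If $E(X;u,v)=\sum e^{p,q}(X)u^pv^q$, put

$$\pi[X]=\sum_qe^{q+w-1,\,q}(X)\,\mathbb L^q .$$

This extends to a $\mathbb Q(\mathbb L)$-linear map $\pi:\mathcal K\to\mathbb Q(\mathbb L)$. It satisfies $\deg\pi[X]\le\dim X$.

We use the Eichler–Shimura theorem in its Hodge-theoretic form; see [12]. Let $\mathbb V$ be the variation $H^1$ of the universal elliptic curve over $\mathcal M_{1,1}$. Then $E(\mathcal M_{1,1},\mathrm{Sym}^j\mathbb V)$ is $uv$ for $j=0$, is zero for odd $j$, and equals

$$-1-s_{j+2}\,(u^{j+1}+v^{j+1})\qquad\text{for even }j>0.\tag{10}$$

We also use the compatibility of Leray spectral sequences with mixed Hodge structures [13].

Let $\mathcal B$ be the $10$-dimensional variety of nonzero ternary cubic forms, and let $\mathcal C\to\mathcal B$ be the universal cubic curve. Let $\mathcal C^i$ be its $i$-th fibre power, and $\mathcal C^i_\circ$ the locus of distinct points. For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$ of $i$ into $l=l(\alpha)$ positive parts, put

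$$\mathcal C_\alpha=\mathcal C^i_\circ/(\mathfrak S_{\alpha_1}\times\dots\times\mathfrak S_{\alpha_l}),\qquad\theta_i=\sum_{|\alpha|=i}(-1)^{l(\alpha)}[\mathcal C_\alpha].$$

In particular $\theta_0=[\mathcal B]$.

**Lemma 6.1.** $\displaystyle\sum_{i\ge0}\pi(\theta_i)\,t^i=-s_w\,[\mathrm{GL}_3]\,(1-t)(1-\mathbb Lt)\,t^{w-2}.$

*Proof.* The alternating sum over $\alpha$ of the permutation representations of $\mathfrak S_i$ is $(-1)^i\,\mathrm{sgn}$. This is the usual relation between complete and elementary symmetric functions. So $(-1)^iE(\theta_i)$ is the $E$-polynomial of the sign part of $H^*_c(\mathcal C^i_\circ)$.

Every diagonal stratum is fixed pointwise by a transposition, so the diagonals have no sign part. We may therefore replace $\mathcal C^i_\circ$ by $\mathcal C^i$.

*Singular cubics.* These form finitely many orbits $\mathrm{GL}_3/H$. Over one orbit, $\mathcal C^i$ is $(\mathrm{GL}_3\times C^i)/H$, where $C$ is a curve with rational components. Call a mixed Hodge structure *diagonal* if it has only types $(p,p)$. Then $H^*_c(\mathrm{GL}_3\times C^i)$ is diagonal. So is $H^*_c(H^\circ)$, because the identity component $H^\circ$ is a connected linear group.

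Put $X=(\mathrm{GL}_3\times C^i)/H^\circ$, and consider the spectral sequence

$$H^a_c(X)\otimes H^b_c(H^\circ)\Rightarrow H_c^{a+b}(\mathrm{GL}_3\times C^i).$$

Suppose $a$ is maximal such that $H^a_c(X)$ is not diagonal. Then the off-diagonal part of $H^a_c(X)\otimes H_c^{\mathrm{top}}(H^\circ)$ survives, a contradiction. So $H^*_c(X)$ is diagonal, and so are its invariants under the finite group $H/H^\circ$. Thus singular cubics contribute nothing to $\pi(\theta_i)$.

*Smooth cubics.* By the Künneth formula, the sign part of $H^*(C^i)$ is

$$\bigoplus_{a+j=i}{\textstyle\bigwedge^a}(H^0\oplus H^2)\otimes\mathrm{Sym}^jH^1 .$$

So the smooth locus $\mathcal B^{\mathrm{sm}}$ contributes to $\sum_i E(\theta_i)t^i$ the series

$$(1-t)(1-uvt)\sum_jE(\mathcal B^{\mathrm{sm}},\mathrm{Sym}^j\mathbb V)\,t^j .$$

Smooth cubic forms have finite stabilisers in $\mathrm{GL}_3$. Every elliptic curve is the Jacobian of such a cubic, and every isomorphism between two of these Jacobians is induced by an element of $\mathrm{GL}_3$. The Jacobian map $[\mathcal B^{\mathrm{sm}}/\mathrm{GL}_3]\to\mathcal M_{1,1}$ is a gerbe with finite groups, so it does not change rational cohomology. Since $\mathrm{GL}_3$ is connected,

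$$E(\mathcal B^{\mathrm{sm}},\mathrm{Sym}^j\mathbb V)=E(\mathrm{GL}_3)\,E(\mathcal M_{1,1},\mathrm{Sym}^j\mathbb V).$$

By (10), only $j=w-2$ contributes to $\pi$, and it gives the stated formula. ∎

**Proposition 6.2.** *For $r\ge2w$ we have $\pi[U_r]\ne0$.*

*Proof.* Put $P=\binom{r+2}2$. A point of $\mathcal C_\alpha$ is a cubic form $f$ together with a chain of finite subsets

$$\emptyset\subsetneq A_1\subsetneq\dots\subsetneq A_l\subset\{f=0\}$$

whose successive differences have sizes $\alpha_1,\dots,\alpha_l$. Let $X_\alpha$ parametrise such a point together with two forms $g_1,g_2$ of degree $r$ vanishing on $A_l$.

Any $r+1$ distinct points impose independent conditions on forms of degree $r$. So for $|\alpha|=i\le r+1$, the variety $X_\alpha$ is a vector bundle of rank $2P-2i$ over $\mathcal C_\alpha$. Its dimension is $2P+10-i$. In particular,

$$\sum_{|\alpha|\le r}(-1)^{l(\alpha)}[X_\alpha]=\sum_{i\le r}\theta_i\,\mathbb L^{2P-2i}.$$

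Split the left side according to the common zero set $Z$ of $(f,g_1,g_2)$.

- If $Z$ is empty, only the empty chain occurs. These triples contribute $[U_r]$.
- If $1\le|Z|\le r$, all chains in $Z$ occur. Deleting $Z$ is a bijective morphism from the chains ending in $Z$ to the remaining chains, and it reverses the sign. These triples contribute zero.
- The part of $X_\alpha$ where $Z$ has more than $r$ points is an image of $X_{(1,\dots,1)}$, with $r+1$ parts. So it has dimension at most $2P+9-r$.

Apply $\pi$, and use Lemma 6.1 with $t=\mathbb L^{-2}$. Since $r\ge w$, we get

$$\mathbb L^{-2P}\,\pi[U_r]=-s_w[\mathrm{GL}_3](1-\mathbb L^{-2})(1-\mathbb L^{-1})\,\mathbb L^{4-2w}+(\text{terms of degree}\le9-r).$$

The first term has degree $13-2w>9-r$. ∎

**Proof of Theorem B.** By Theorem 5.1 and Proposition 6.2, $\pi$ does not vanish on $\mathcal H$. Hence $\pi[Y_{k_1,e_1}]\ne0$ for some $k_1,e_1$.

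The function $k\mapsto[Y_{k,e_1}]$ is exponential by Proposition 4.2. By Lemma 4.1(a), $\pi[Y_{k,e_1}]\ne0$ for all large $k$. So there is $d_0(w)$ such that $\pi[Y_{d-1-e_1,\,e_1}]\ne0$ for all $d\ge d_0(w)$.

Fix such a $d$. By (1), $\pi[\mathrm{Hilb}^d(\mathbb A^n)_0]$ is the value at $X=\mathbb L^n$ of the polynomial

$$\sum_{k+e=d-1}\pi[Y_{k,e}]\;\mathbb L^{-ke}\,X^e\prod_{i=0}^{k-1}\frac{X-\mathbb L^i}{\mathbb L^k-\mathbb L^i}\ \in\ \mathbb Q(\mathbb L)[X].$$

At least one summand is nonzero, and the nonzero summands vanish to distinct orders at $X=0$. So this polynomial is nonzero. Its degree is at most $d-1$, so it vanishes at $\mathbb L^n$ for at most $d-1$ values of $n$. This proves the first assertion.

If $\mathsf P_d$ were in $\mathbb Z[\mathbb L,t]$, then every $[\mathrm{Hilb}^d(\mathbb A^n)_0]$ would lie in $\mathbb Z[\mathbb L]$, on which $\pi$ vanishes. This proves the second assertion. ∎

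**Proof of Corollary C.** For large $n$, Theorem B gives a least $d\le d_0(12)$ with $E(\mathrm{Hilb}^d(\mathbb A^n)_0)\notin\mathbb Z[uv]$. Using the power structure on $\mathbb Z[u,v]$, write

$$\sum_iE(\mathrm{Hilb}^i(\mathbb A^n)_0)\,t^i=\prod_{i\ge1}(1-t^i)^{-\omega_i}.$$

Then $\omega_i\in\mathbb Z[uv]$ for $i<d$, while $\omega_d\notin\mathbb Z[uv]$. By [14], the series for $\mathrm{Hilb}^i(\mathbb A^n)$ is obtained by replacing each $\omega_i$ with $(uv)^n\omega_i$. Hence

$$E(\mathrm{Hilb}^d(\mathbb A^n))\equiv(uv)^n\omega_d\not\equiv0\pmod{\mathbb Z[uv]}.$$

So $[\mathrm{Hilb}^d(\mathbb A^n)]\notin\mathbb Z[\mathbb L]$. Finally, by Katz's theorem [15], a separated scheme of finite type over $\mathbb Z$ with polynomial point count has $E$-polynomial in $\mathbb Z[uv]$. So the point count is not polynomial. ∎

## References

1. M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, *The motive of the Hilbert scheme of points in all dimensions*, arXiv:2406.14321.
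2. M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, *Enumeration of partitions via socle reduction*, arXiv:2501.10267.
3. A. Aumonier, M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, *Motivic and cohomological stabilisation of the Quot scheme of points*, arXiv:2601.20804.
4. L. Göttsche, *On the motive of the Hilbert scheme of points on a surface*, Math. Res. Lett. 8 (2001).
5. G. Farkas, R. Pandharipande, A. Sammartano, *Irrational components of the Hilbert schemes of points*, arXiv:2405.11997.
6. B. Poonen, *The moduli space of commutative algebras of finite rank*, J. Eur. Math. Soc. 10 (2008).
7. Y. Li, Y. Qiao, *From almost tight $p$-group enumeration to $2$-group domination among finite groups*, arXiv:2610.14509.
8. P. Belkale, P. Brosnan, *Matroids, motives, and a conjecture of Kontsevich*, Duke Math. J. 116 (2003).
9. R. Vakil, M. M. Wood, *Discriminants in the Grothendieck ring*, Duke Math. J. 164 (2015).
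10. W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
11. W. Fulton, *Intersection Theory*, second edition, Springer, 1998.
12. E. Getzler, *Resolving mixed Hodge modules on configuration spaces*, Duke Math. J. 96 (1999).
13. M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990).
14. S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *Power structure over the Grothendieck ring of varieties and generating series of Hilbert schemes of points*, Michigan Math. J. 54 (2006).
15. N. M. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).
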